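\documentclass{amsart}
\usepackage{amsfonts}
\def\Min{\operatorname{Min}}
\def\MinVol{\operatorname{MinVol}}
\def\Int{\operatorname{int}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\sloppy
\title{On semirigidity of local splitting structures for
closed manifolds of non-positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the semirigidity conjecture of Cao, Cheeger and Rong
on local splittings of closed manifolds of non-positive curvature.
We prove that if the fundamental group is a graph of groups
whose vertex groups have non-trivial abelian normal subgroups,
then every metric of non-positive curvature
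has an abelian local splitting structure.
In particular the minimal volume vanishes.
We also show that the conjecture is false in dimension four
if the pieces of the structure are required to be minimal sets,
as they are for collapsed metrics.
\end{abstract}
\maketitle

\section{Introduction and preliminaries}

This paper concerns the question
whether the local Euclidean factors of a closed manifold of non-positive curvature
can be organized in a way that is forced by the fundamental group.
Throughout, $M=\Gamma\backslash X$ is a closed connected smooth Riemannian
$n$-manifold of non-positive sectional curvature,
and $X$ is its universal covering.

The model case is the center theorem (\cite{GW}, \cite{LY}):
a non-trivial abelian normal subgroup of $\Gamma$ makes $X$ split off a Euclidean factor.
Local versions are expressed by the following notion from \cite{CCR2}.
A {\it local splitting structure} is a locally finite $\Gamma$-invariant covering of $X$
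by closed convex {\it pieces}, each with an isometric splitting $Y\times\R^k$, $k\ge 1$,
such that the flats $\{y\}\times\R^k$ project to closed immersed submanifolds of $M$.
It is {\it abelian} if, at each point,
one of its flats through that point contains all the others.

The topological counterpart is an {\it F-structure} \cite{CG}.
This is an open covering by charts,
together with torus actions on finite normal coverings of the charts
which are normalized by the covering groups and commute on overlaps.
It is {\it polarized} if the actions are locally free,
and {\it injective} if the orbits are $\pi_1$-injective.
By \cite{CG}, a closed manifold with a polarized F-structure has zero minimal volume.

S.~Buyalo \cite{Bu} in dimensions $3$ and $4$,
and J.~Cao, J.~Cheeger and X.~Rong \cite{CCR1} in all dimensions,
have shown that a sufficiently collapsed metric with $-1\le K\le 0$
has an abelian local splitting structure.
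Its pieces are minimal sets of abelian subgroups of $\Gamma$.
In \cite{CCR2} it is proved that $M$ has a local splitting structure
whenever it is dominated by a manifold with an F-structure.
The {\it semirigidity conjecture} asserts that this structure is abelian
when the F-structure has positive rank (see \cite[Section~2]{R}).
The related Questions (2.2.1) and (2.2.2) in \cite{R} ask whether
an abelian local splitting structure for one metric of non-positive curvature,
or a suitable injective F-structure,
forces such a structure for every metric of non-positive curvature.
The conjecture is verified in \cite{CCR2} in dimension $3$,
and for injective F-structures on $M$ whose orbits have dimension at least $n-2$.
A canonical decomposition along closed flat hypersurfaces is given in \cite{LS}.
For the structure of four-manifolds with zero Euler characteristic,
see \cite{CRW} and \cite{V}.

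The conjecture has a strong form, in which the pieces are minimal sets
as in the collapsed case, and a weak form, in which smaller pieces are allowed.
We disprove the strong form, and we prove the weak form for graph manifolds
of all dimensions and with fibers of any positive dimension.

After some lemmas in Section~2 and the construction of walls in Section~3,
we prove in Section~4 the following extension of the center theorem
to graphs of groups.

\begin{Thm}\label{Thm1}
Suppose that $\Gamma$ is the fundamental group of a graph of groups
in which every vertex group has a non-trivial abelian normal subgroup.
Then
\begin{enumerate}
\item[(1)] $M$ has an abelian local splitting structure, and
\item[(2)] $M$ has an injective polarized F-structure
in which no point lies in three charts.
\end{enumerate}
In particular $\MinVol(M)=0$.
\end{Thm}

Nothing is assumed about the edge groups,
and the splitting of $\Gamma$ is not assumed to come from a decomposition of $M$.
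For example, the theorem applies if $\Gamma$ is an amalgam of two groups
with non-trivial centers.

Theorem~\ref{Thm1} answers the questions in \cite{R}
for structures without triple overlaps.

\begin{Thm}\label{Thm2}
Let $M_0$ be a closed connected manifold with an F-structure
in which no point lies in three charts and
the orbits of each chart have non-trivial image in $\pi_1(M_0)$.
If $\Gamma\cong\pi_1(M_0)$, then the conclusions of Theorem~\ref{Thm1} hold for $M$.
In particular every metric of non-positive curvature on $M_0$
has an abelian local splitting structure.
\end{Thm}

In Section~5, we show that the pieces in these theorems
cannot be taken to be minimal sets.

\begin{Thm}\label{Thm3}
There exists a closed $4$-manifold $M$ with an injective polarized F-structure
and with two metrics $g_0$ and $g_1$ of non-positive curvature such that
\begin{enumerate}
\item[(1)] $g_0$ has an abelian local splitting structure
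whose pieces are minimal sets of abelian subgroups of $\Gamma$, and
\item[(2)] $g_1$ has no such structure.
\end{enumerate}
\end{Thm}

In this example the smallest orbits have dimension $n-3$,
just below the range treated in \cite{CCR2}.
For the metric $g_1$, the minimal sets of two non-commuting fiber classes overlap.
Such overlaps are the main difficulty in Theorem~\ref{Thm1}.
We must separate the vertex regions by walls which are pairwise disjoint
and are also unions of flats.
A classical way to obtain disjoint walls is to minimize area \cite{FHS}.
Here we instead average the exit times of geodesics from certain convex sets.

We do not settle the weak form of the conjecture in general.
It remains open when triple overlaps of charts cannot be avoided,
and when the F-structure is only given on a manifold dominating $M$.

\section{Lemmas on convex sets and minimal sets}

Our general references are \cite{BGS} and \cite{BH}.
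For a closed convex set $C\subset X$, we write $d_C=d(\cdot,C)$
and $N_R(C)=\{d_C\le R\}$.
The function $d_C$ is convex, and off $C$ it is $C^1$ with unit gradient.
Its gradient lines are the {\it normal rays} of $C$.
By $B(x,r)$ we mean an open ball.

\begin{Lemma}\label{lem1}
Let $C\subset X$ be a non-empty closed convex set.
\begin{enumerate}
\item[(1)] A ray on which $d_C$ is somewhere increasing
stays from then on in one component of $X\setminus C$, and $d_C\to\infty$ on it.
\item[(2)] If $U$ is a component of $X\setminus C$,
then $U\setminus N_R(C)$ is non-empty and connected for every $R$.
\item[(3)] The union of $C$ with any set of components of $X\setminus C$
is closed and convex.
\item[(4)] If $B(x,R+1)\subset N_R(C)$, then $x\in C$.
\item[(5)] Suppose that $\Int C\neq\emptyset$.
Then a line in $C$ lies either in $\Int C$ or in $\partial C$,
and each point of $\partial C$ has a neighborhood
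which meets exactly one component of $X\setminus C$.
\item[(6)] If $\Int C=\emptyset$ and $X\setminus C$ is disconnected,
then $C$ is a complete totally geodesic hypersurface.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) and (3) follow from the convexity of $d_C$.
(2) and (4) follow by moving points along normal rays.
For (5), a segment from an interior point to a point of $C$
lies in $\Int C$, except possibly for its endpoint.
Hence $\partial C$ is the graph of a continuous function
in polar coordinates about an interior point, and both assertions follow.
For (6), recall that $C$ is a topological submanifold, possibly with boundary,
whose relative interior is smooth and totally geodesic \cite[Theorem~1.6]{ChG}.
If its dimension is less than $n$,
it can separate $X$ only when it has dimension $n-1$ and no boundary.
\end{proof}

Let $A$ be a non-trivial abelian subgroup of $\Gamma$.
Then $A\cong\Z^k$ for some $k\geq 1$.
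Let $\Min(A)$ be the set of points at which
the displacement functions of all elements of $A$ are minimal.
By the Flat Torus Theorem \cite[Theorem~II.7.1]{BH},
$\Min(A)$ is non-empty, closed and convex,
and it splits as $Y\times\R^k$,
where $A$ acts trivially on $Y$ and as a lattice of translations on $\R^k$.
The normalizer of $A$ preserves this splitting,
and the centralizer has finite index in it.
If $A$ and $A'$ commute, then $\Min(AA')=\Min(A)\cap\Min(A')$.

We call the sets $\{y\}\times\R^k$ the {\it $A$-flats}.
We call the isometries $(y,s)\mapsto(y,s+t)$ of $\Min(A)$ the {\it $A$-translations}.

\begin{Lemma}\label{lem2}
Let $A$ and $A'$ be non-trivial abelian subgroups of $\Gamma$.
\begin{enumerate}
\item[(1)] If $A$ preserves a non-empty closed convex set $D$,
then $d_D$ is constant on each $A$-flat.
\item[(2)] If $\Min(A)$ has interior points and $A'$ has finite index in $A$,
then $\Min(A')=\Min(A)$.
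\item[(3)] If $A$ and $A'$ normalize each other, then they commute.
\item[(4)] If $\Min(A)\neq X$,
then no set $N_R(\Min(A))$ contains arbitrarily large balls.
\item[(5)] At least one of the groups $A$ and $A^2=\{a^2\,|\,a\in A\}$
preserves each component of the complement of its own minimal set.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) On an $A$-flat, $d_D$ is convex and bounded.

(2) An element $a\in A$ acts on $\Min(A')$,
and it agrees with an $A'$-translation on the open set $\Int\Min(A)$.
Two isometries of a convex set which agree on an open set are equal.
Hence $\Min(A')\subset\Min(a)$.

(3) For $a\in A$ and $b\in A'$, the commutator $c$ lies in $A\cap A'$.
If $c\neq1$, then $a$ and $b$ act by translations
on the factor $\R$ of $\Min(c)=Y\times\R$.
So $c$ acts trivially on this factor, a contradiction.

(4) Otherwise, by Lemma~\ref{lem1}~(4),
$\Min(A)$ contains balls $B(x_j,j)$ for all $j$.
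Choose $\gamma_j\in\Gamma$ with $\gamma_jx_j$ bounded.
The conjugates by $\gamma_j$ of a basis of $A$
move a base point by a bounded amount,
so they are constant along a subsequence.
Then a conjugate of $A$ has minimal set $X$.

(5) Suppose first that $\Min(A)$ has interior points.
The $A$-flat through a boundary point lies in the boundary,
so $A$ preserves each component of the complement by Lemma~\ref{lem1}~(5).
If the complement is connected, there is nothing to prove.
Otherwise $\Min(A)$ is a complete totally geodesic hypersurface.
Then $\Min(A^2)$ either has interior points or is the same hypersurface,
and $A^2$ preserves both sides of this hypersurface.
\end{proof}

\section{Walls associated to a graph of groups}

Suppose that $\Gamma$ is as in Theorem~\ref{Thm1},
and let $T$ be the Bass--Serre tree.
We choose non-trivial abelian normal subgroups $A_v$ of the vertex stabilizers $\Gamma_v$,
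equivariantly in $v$, and we put $C_v=\Min(A_v)$.
By Lemma~\ref{lem2}~(5), we may assume that
$A_v$ preserves each component of $X\setminus C_v$.

{\it In this section we assume that $C_v\neq X$ for every $v$.}
Then $\Gamma$ fixes no vertex, by Lemma~\ref{lem1}~(4).
Since $\Gamma$ is finitely generated,
we may replace $T$ by its minimal invariant subtree.
So $T$ has no vertex of valence one, and $\Gamma\backslash T$ is finite.

For an oriented edge $e$, let $\bar e$ be the reversed edge and $m_e$ the midpoint.
Let $T_e$ be the component of $T\setminus\{m_e\}$ into which $e$ points.
We write $e\le f$ if $T_f\subset T_e$.

Using a triangulation of $M$, we construct a continuous equivariant map $g:X\to T$
which sends bounded sets into finite subtrees.
Put $X_e=g^{-1}(T_e)$.
Since $T_e$ is unbounded and $\Gamma$ acts cocompactly on $X$ and on $T$,
each $X_e$ contains arbitrarily large balls.

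Let $S_v\subset T$ be the closed ball of radius $1/2$ about $v$.
A compact fundamental set meets $g^{-1}(S_v)$ for only finitely many $v$.
Hence there is $R>0$ such that $g^{-1}(S_v)\subset N_R(C_v)$ for all $v$.

\begin{Lemma}\label{lem3}
The group $A_v$ fixes every edge at $v$.
If $v$ and $w$ are adjacent, then $A_v$ and $A_w$ commute.
\end{Lemma}

\begin{proof}
Let $U$ be a component of $X\setminus C_v$.
The connected set $U\setminus N_R(C_v)$ misses $g^{-1}(S_v)$,
so it lies in $X_e$ for a unique edge $e$ issuing from $v$.
Since $A_v$ preserves $U$, it fixes $e$.
By Lemma~\ref{lem2}~(4), no $X_e$ is contained in $N_R(C_v)$,
so every edge issuing from $v$ arises in this way.
For adjacent $v$ and $w$ we thus have $A_v\subset\Gamma_w$ and $A_w\subset\Gamma_v$,
and Lemma~\ref{lem2}~(3) applies.
\end{proof}

For an edge $e$ with endpoints $v$ and $w$,
put $A_e=A_vA_w$ and $C_e=\Min(A_e)=C_v\cap C_w$.
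After increasing $R$, we also have $g^{-1}(m_e)\subset N_R(C_e)$ for all $e$.
So for each component $U$ of $X\setminus C_e$,
the set $U\setminus N_R(C_e)$ lies either in $X_e$ or in $X_{\bar e}$.
Let $U_e$ be the union of the components of the first kind.
Then
$$X=U_e\sqcup C_e\sqcup U_{\bar e}.$$
The set $U_e$ is non-empty by Lemma~\ref{lem2}~(4),
and $X\setminus U_e$ is closed and convex by Lemma~\ref{lem1}~(3).
The proof of Lemma~\ref{lem3} also shows that
\begin{equation}\label{eq1}
X\setminus C_v\subset\bigcup\{U_e\,|\, e \text{ issues from } v\}.
\end{equation}

\begin{Lemma}\label{lem4}
If $T_e\cap T_f=\emptyset$, then $U_e\cap U_f=\emptyset$.
\end{Lemma}

\begin{proof}
Suppose that the open set $G=U_e\cap U_f$ is non-empty.
Put $d_e=d_{C_e}$ and $d_f=d_{C_f}$.
If both functions had positive derivative in some direction at a point of $G$,
then the ray in this direction would eventually lie in $X_e\cap X_f=\emptyset$,
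by Lemma~\ref{lem1}~(1).
Hence $\nabla d_e=-\nabla d_f$ on $G$.
So the sum of the convex functions $d_e$ and $d_f$ is locally constant on $G$,
and both are affine along geodesics in $G$.
Thus $\nabla d_e$ is parallel on $G$.

Fix $x\in G$.
On a geodesic through $x$ orthogonal to $\nabla d_e$,
both functions are constant as long as the geodesic stays in $G$.
Since $d_ed_f=0$ on $\partial G$, it never leaves $G$.
These geodesics form a complete totally geodesic hypersurface $L\subset G$
on which $d_e$ is constant.
By the Flat Quadrilateral Theorem \cite[Theorem~II.2.11]{BH},
the projection $\pi:X\to C_e$ maps $L$ isometrically
onto a complete totally geodesic hypersurface $L_0\subset C_e$.

Let $y=\pi(x)$ and $1\neq a\in A_e$.
The axis of $a$ through $y$ lies in $C_e$.
So it is orthogonal to $[y,x]$, and hence it lies in $L_0$.
Let $x'\in L$ be the point with $\pi(x')=ay$.
The segments $[ay,x']$ and $[ay,ax]$ have the same length,
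and both are normal to $C_e$, hence to $L_0$.

If $x'\neq ax$, then $C_e$ has normal rays on both sides of $L_0$ at $ay$.
So $C_e=L_0$, and $x'$ and $ax$ lie in different components of its complement.
Both points are in $U_e$, because $a$ fixes $e$.
This contradicts $U_{\bar e}\neq\emptyset$.

Therefore $x'=ax$ and $d(x,ax)=d(y,ay)$.
As $a$ was arbitrary, $x\in C_e$, a contradiction.
\end{proof}

Now we put
$$V_e=\bigcup_{f\ge e}U_f,\qquad O_e=X\setminus(V_e\cup V_{\bar e}).$$
By Lemma~\ref{lem4}, $V_e$ and $V_{\bar e}$ are disjoint non-empty open sets.
The sets $X\setminus V_e$ and $O_e$ are closed, convex and $\Gamma_e$-invariant,
and $\emptyset\neq O_e\subset C_e$.
Moreover
\begin{equation}\label{eq2}
V_f\subset V_e \quad\text{and}\quad V_{\bar e}\subset V_{\bar f}
\qquad\text{if } e\le f.
\end{equation}
We call $e$ {\it thick} if $O_e$ has interior points, and {\it thin} otherwise.
If $e$ is thin, then $O_e$ is a complete totally geodesic hypersurface
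with sides $V_e$ and $V_{\bar e}$, by Lemma~\ref{lem1}~(6).

The sets $O_e$ of different edges may overlap.
We therefore choose a smaller wall inside each of them.

\begin{Definition}
Let $e$ be thick, let $x\in\Int O_e$, and let $\xi$ be a unit vector at $x$.
If the ray in direction $\xi$ leaves $O_e$ at time $t$,
we put $\lambda_e(\xi)=\exp(-t)$ when it enters $V_e$,
and $\lambda_e(\xi)=-\exp(-t)$ when it enters $V_{\bar e}$.
If it never leaves $O_e$, we put $\lambda_e(\xi)=0$.
Let $\varphi_e(x)$ be the mean of $\lambda_e$ over the unit sphere at $x$, and put
$$P_e=\overline{V_e}\cup\{\varphi_e>0\},\qquad Z_e=\{\varphi_e=0\}.$$
If $e$ is thin, we put $P_e=V_e$ and $Z_e=O_e$.
In both cases we call $Z_e=Z_{\bar e}$ the {\it wall} of $e$.
\end{Definition}

\begin{Lemma}\label{lem5}
We have $X=P_e\sqcup Z_e\sqcup P_{\bar e}$, and $P_e$ is open.
If $v$ is an endpoint of $e$, then the $A_v$-translations preserve
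$Z_e$, $P_e\cap C_v$ and $P_{\bar e}\cap C_v$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem2}~(1), applied to $X\setminus V_e$ and $X\setminus V_{\bar e}$,
the $A_v$-translations preserve $O_e$, $V_e\cap C_v$ and $V_{\bar e}\cap C_v$.
This proves the lemma if $e$ is thin.

Suppose that $e$ is thick.
By Lemma~\ref{lem1}~(5), the closures of $V_e$ and $V_{\bar e}$ are disjoint,
and they cover the complement of $\Int O_e$.
A ray from an interior point lies in $\Int O_e$ before its exit time,
and in a single component of $X\setminus O_e$ afterwards.
Hence $\lambda_e$ and $\varphi_e$ are continuous.
Since $\varphi_{\bar e}=-\varphi_e$, we obtain the partition of $X$.

Let $y\in\partial O_e\cap\overline{V_e}$, and put $\rho=d(y,V_{\bar e})>0$.
Since $O_e$ is convex, there is an open hemisphere of directions at $y$
whose rays enter $V_e$ at once.
At such a direction $\lambda_e$ tends to $1$.
At every direction at $y$ its lower limit is at least $-\exp(-\rho)$.
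By Fatou's lemma,
$$\liminf_{x\to y}\varphi_e(x)\ge \frac{1-\exp(-\rho)}{2}>0.$$
Thus $P_e$ is open.

The $A_v$-translations form a connected group of isometries of $O_e$.
So they preserve each component of $\partial O_e$,
and therefore they preserve $\lambda_e$ and $\varphi_e$.
\end{proof}

We say that oriented edges $e$ and $f$ are {\it parallel}
if $V_e=V_f$ and $V_{\bar e}=V_{\bar f}$.
In that case $P_e=P_f$ and $Z_e=Z_f$.
The next proposition is the reason for our choice of walls.

\begin{Proposition}\label{prop1}
If $e\le f$ and the edges $e$ and $f$ are not parallel,
then $P_f\cup Z_f\subset P_e$.
In particular any two walls are equal or disjoint.
\end{Proposition}

\begin{proof}
Suppose that $x\notin P_{\bar f}$ and $x\notin P_e$.
We show that $e$ and $f$ are parallel.
By \eqref{eq2}, $x\in O_e\cap O_f$.

If $f$ is thin, then $x\in\overline{V_f}\subset\overline{V_e}$, so $e$ is thin.
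In the same way, if $e$ is thin then so is $f$.
In this case $V_f\subset V_e$ are half-spaces
bounded by totally geodesic hypersurfaces through $x$.
Hence they coincide, and the edges are parallel.

Suppose that both edges are thick.
Then $x$ lies in neither $\overline{V_e}$ nor $\overline{V_{\bar f}}$.
By \eqref{eq2}, $x$ is an interior point of both $O_e$ and $O_f$.
We claim that $\lambda_e\ge\lambda_f$ on the unit sphere at $x$.
A ray which enters $V_f$ at time $t$ enters $V_e$ no later than $t$.
A ray which enters $V_{\bar e}$ at time $t$ enters $V_{\bar f}$ no later than $t$.
On all other rays, $\lambda_f\le0\le\lambda_e$.
This proves the claim.

On the other hand, $\varphi_e(x)\le 0\le\varphi_f(x)$.
By continuity, $\lambda_e=\lambda_f$ on the whole unit sphere at $x$.
Every point of $X$ lies on a ray from $x$,
and $\lambda_e$ determines which points of this ray belong to $V_e$ and to $V_{\bar e}$.
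Hence $e$ and $f$ are parallel.

Any two edges of a tree can be oriented so that $e\le f$,
and the last assertion follows.
\end{proof}

\begin{Lemma}\label{lem6}
There is $R_2>0$ such that $B(x,R_2)\subset X_e$ implies $x\in P_e$.
\end{Lemma}

\begin{proof}
Fix an edge $f_0$, a point of $g^{-1}(m_{f_0})$,
and unit balls in $U_{f_0}$ and in $U_{\bar f_0}$.
For some $R_1$, every ball of radius $R_1$ contains
a $\Gamma$-translate of this configuration.

Suppose that $B(x,R_2)\subset X_e$, where $R_2>R_1+R+1$.
The midpoint of the translated edge lies in $T_e$,
so one of its orientations $f$ satisfies $f\ge e$.
Hence $V_e$ contains a unit ball inside $B(x,R_1)$.
By cocompactness, the directions from $x$ to this ball
have normalized measure at least a constant $c>0$.

Next let $f\ge\bar e$.
Then $X_e\subset X_{\bar f}\subset N_R(X\setminus U_f)$.
By Lemma~\ref{lem1}~(4), a point $y$ with $B(y,R+1)\subset X_e$ is not in $U_f$.
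Therefore $d(x,V_{\bar e})\ge R_2-R-1>0$.

If $e$ is thin, or if $x\notin\Int O_e$, this gives $x\in P_e$.
Otherwise
$$\varphi_e(x)\ge c\exp(-R_1)-\exp(-R_2+R+1),$$
which is positive when $R_2$ is large.
\end{proof}

In particular $Z_e$ lies within distance $R_2$ of $g^{-1}(m_e)$.
So a bounded set meets $Z_e$ for only finitely many $e$.

\section{A splitting theorem for graphs of groups}

We keep the assumptions of Section~3 until the proof of Theorem~\ref{thm1}.
For a vertex $v$, we put
$$\Omega_v=\bigcap\{P_{\bar e}\,|\, e\text{ issues from }v\}.$$

\begin{Lemma}\label{lem7}
The sets $\Omega_v$ are open, pairwise disjoint and locally finite,
and they cover the complement of the walls.
Each $\Omega_v$ lies in $C_v$ and is preserved by the $A_v$-translations.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem6}, a bounded set lies in $P_{\bar e}$
for all but finitely many $e$ issuing from $v$.
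So $\Omega_v$ is open.
By the same lemma, $\Omega_v$ lies within distance $R_2$ of $g^{-1}(S_v)$,
which gives local finiteness.

Let $v\neq u$, and let $e\le f$ be the first and last edges of the path from $v$ to $u$.
Then $\Omega_u\subset P_f\subset P_e$ by Proposition~\ref{prop1},
while $\Omega_v\subset P_{\bar e}$.
So the sets are disjoint.

If $x$ lies on no wall, orient each edge $e$ so that $x\in P_e$.
By Lemma~\ref{lem6}, all but finitely many edges point toward $g(x)$.
Following the orientations from any vertex,
we therefore reach a vertex $v$ with no outgoing edge.
Then $x\in\Omega_v$.

Finally, $\Omega_v\subset C_v$ by \eqref{eq1},
and the invariance follows from Lemma~\ref{lem5}.
\end{proof}

Let $W=Z_e$ be a wall.
Two parallel oriented edges are comparable, by Lemma~\ref{lem4}.
An edge between two parallel edges is parallel to them, by \eqref{eq2}.
Since a point lies in only finitely many $Z_f$,
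the edges parallel to $e$ form a finite oriented path,
say from $v$ to $u$.
We call $v$ and $u$ the {\it ends} of $W$, and we write $O_W=O_e$.

The stabilizer of any edge of this path preserves the oriented path,
so it fixes the path pointwise.
By Lemma~\ref{lem3}, the groups $A_w$ for the vertices $w$ of the path
thus normalize each other.
By Lemma~\ref{lem2}~(3), they generate an abelian group $A_W$.
It is normalized by the stabilizer $\Gamma_W$ of $W$.
We have $O_W\subset\Min(A_W)$,
and the $A_W$-translations preserve $O_W$ and $W$.

The walls are closed, pairwise disjoint and locally finite, and $M$ is compact.
So we can choose $\varepsilon>0$ such that the open $\varepsilon$-neighborhoods $N_W$
of the walls are pairwise disjoint,
and such that $N_W\subset\Int O_W$ whenever $W$ is thick.
Each point of $N_W$ lies on the same side of every other wall as some point of $W$.
Hence Proposition~\ref{prop1} gives
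\begin{equation}\label{eq3}
N_W\cap P_{\bar e}\subset\Omega_v,\qquad N_W\cap P_e\subset\Omega_u.
\end{equation}

\begin{Theorem}\label{thm1}
Suppose that $\Gamma$ is the fundamental group of a graph of groups
in which every vertex group has a non-trivial abelian normal subgroup.
Then $M$ has an abelian local splitting structure,
and an injective polarized F-structure in which no point lies in three charts.
In particular $\MinVol(M)=0$.
\end{Theorem}

\begin{proof}
Suppose first that $C_v=X$ for some $v$.
Then the Clifford translations in $\Gamma$
form a non-trivial abelian normal subgroup $A$ with $\Min(A)=X$
(cf.\ \cite[Theorem~II.6.15]{BH}).
The splitting of $\Min(A)$ is an abelian structure with one piece,
and the $A$-translations define an F-structure with one chart.
So we may use the results of Section~3.

We construct the local splitting structure.
Put $\delta=\varepsilon/3$ and
$$D_v=\bigcap\{X\setminus V_e\,|\,e\text{ issues from }v\}.$$
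This is a closed convex set with $\Omega_v\subset D_v\subset C_v$,
and it is a union of $A_v$-flats.
We use two types of pieces:
\begin{enumerate}
\item[(i)] $D_v\cap N_\delta(F)$, where $F$ is an $A_v$-flat in $\Omega_v$;
\item[(ii)] $O_W\cap N_{2\delta}(F)$, where $F$ is an $A_W$-flat in $W$.
\end{enumerate}
Each piece is closed and convex and splits along $F$,
and its flats project to closed immersed submanifolds.
By cocompactness, we can choose finitely many $\Gamma$-orbits of such flats
which are $\delta$-dense in each $\Omega_v$ and in each $W$.
The resulting family is locally finite.
The pieces of type (i) cover each $\Omega_v$.
The pieces of type (ii) cover each $O_W\cap N_\delta(W)$, and they lie in $N_W$.
So the family covers $X$.

Suppose that $p$ lies in a piece of type (i) for $v$, and that $p\notin\Omega_v$.
Then $p$ is within distance $\delta$ of a wall $W=Z_e$ with $e$ issuing from $v$,
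and $v$ is an end of $W$ by \eqref{eq3}.
We claim that $p\in O_W$.
This is clear if $W$ is thick.
If $W$ is thin, then $p\notin V_e$ because $p\in D_v$,
and $p\notin V_{\bar e}$ by \eqref{eq3}.
Thus $p$ lies in a piece of type (ii) for $W$.

Consequently there are two possibilities at any point $p$.
If $p$ lies in no piece of type (ii),
then all pieces through $p$ belong to the unique $v$ with $p\in\Omega_v$,
and they have the same flat through $p$.
Otherwise $p$ lies in pieces of type (ii) for a unique wall $W$,
and all other pieces through $p$ belong to the ends of $W$.
Then the $A_W$-flat through $p$ contains all flats of the structure through $p$.
Hence the structure is abelian.

We construct the F-structure.
Its charts are the open subsets $\Gamma_v\backslash\Omega_v$
and $\Gamma_W\backslash N_W$ of $M$.
No three of them meet.
The $A_v$-translations act on $\Omega_v$.
If $W$ is thick, the $A_W$-translations act on $N_W\subset\Int O_W$.
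If $W$ is thin, we identify $N_W$ with $W\times(-\varepsilon,\varepsilon)$
by the normal exponential map,
and we let the $A_W$-translations act on the first factor.
In both cases they preserve the two sets in \eqref{eq3}.

On $N_W\cap\Omega_v$, the action of the $A_v$-translations
is the restriction of the action of the $A_W$-translations.
For thin $W$ this holds because an $A_v$-translation
is an isometry of the convex set $C_v\supset W$ which preserves $W$ and its sides,
and so it commutes with the normal exponential map.

These actions descend to locally free actions of the tori
$(A_v\otimes\R)/A_v$ and $(A_W\otimes\R)/A_W$.
They act on the finite normal coverings of the charts
given by the centralizers of $A_v$ in $\Gamma_v$ and of $A_W$ in $\Gamma_W$,
and they are normalized by the covering groups.
The orbits lift to Euclidean spaces in $X$, so they are $\pi_1$-injective.
This is the required F-structure, and $\MinVol(M)=0$ by \cite{CG}.
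\end{proof}

\begin{Theorem}\label{thm2}
Let $M_0$ be a closed connected manifold with an F-structure
in which no point lies in three charts and
the orbits of each chart have non-trivial image in $\pi_1(M_0)$.
If $\Gamma\cong\pi_1(M_0)$, then the conclusions of Theorem~\ref{thm1} hold for $M$.
\end{Theorem}

\begin{proof}
Consider the components of the preimages of the charts
in the universal covering of $M_0$.
Their nerve is a connected graph.
It is a tree, since it is the nerve of a covering
of a simply connected space by connected open sets.
The group $\pi_1(M_0)$ acts on this tree without inversions.
A vertex stabilizer is the image of the fundamental group of a component of a chart.
The image of the fundamental group of the acting torus
is an abelian normal subgroup of this stabilizer.
It is non-trivial by hypothesis, since $\Gamma$ is torsion-free.
Thus Theorem~\ref{thm1} applies.
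\end{proof}

\section{On local splitting structures by minimal sets}

We write $S^1_a$ for a circle of length $a$.
In the flat torus $\R^3/(2\Z)^3$ with coordinates $(x,y,z)$,
consider the closed geodesics
$$L_1=\{(t,0,1)\},\qquad L_2=\{(1,t,0)\},\qquad L_3=\{(0,1,t)\}.$$
They are at mutual distance $1$.
Let $Y$ be the complement of their open $1/4$-neighborhoods.
This pattern of axes is classical.
The $3$-torus is the $0$-surgery on the Borromean rings with the $L_i$ as cores,
so $Y$ is the exterior of the Borromean rings,
and its interior is hyperbolic of finite volume \cite{T}.

We use the standard flattening of a cusp (cf.\ \cite{L}).
In a cusp metric $dt^2+\exp(-2t)h$ with $h$ flat,
replace $\exp(-t)$ for large $t$ by a smooth positive convex function
which has positive second derivative until it becomes constant, and then truncate.
The new metric has a flat product collar and negative curvature elsewhere.

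Let $N$ be the exterior of the figure-eight knot with such a metric.
Its cusp is rectangular of modulus $2\sqrt3$ \cite{T}.
After scaling, $\partial N=S^1_\ell\times S^1_b$,
where $\ell>0$ is arbitrary and $b=2\sqrt3\,\ell$.

Suppose that $Y$ has a metric of non-positive curvature with flat product collars
and with boundary tori $S^1_\ell\times S^1_a$.
Here the first factor is the meridian of $L_i$, and the second is parallel to $L_i$.
We form
$$M=(Y\times S^1_b)\cup\bigcup_{i=1}^3\,(N\times S^1_a)_i,$$
gluing along three copies of $S^1_\ell\times S^1_a\times S^1_b$
by the isometries that match these factors.
Then $M$ is a closed smooth $4$-manifold of non-positive curvature,
and its diffeomorphism type does not depend on the metric of $Y$.
The circle factors of the four blocks, together with the $3$-tori in the collars,
define an injective polarized F-structure.

\begin{Theorem}\label{thm3}
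The manifold $M$ has metrics $g_0$ and $g_1$ of non-positive curvature such that
\begin{enumerate}
\item[(1)] $g_0$ has an abelian local splitting structure
whose pieces are minimal sets of abelian subgroups of $\Gamma$, and
\item[(2)] for $g_1$, every family of non-trivial abelian subgroups of $\Gamma$
whose minimal sets cover $X$ has members $A_1$ and $A_2$ with the following property:
at some point of $\Min(A_1)\cap\Min(A_2)$,
no flat of $X$ contains both the $A_1$-flat and the $A_2$-flat.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) The cyclic permutation of the coordinates and the reflection $x\mapsto-x$
preserve $Y$.
By Mostow rigidity, they are homotopic to isometries of its hyperbolic metric.
The reflection fixes the meridian of $L_1$ and reverses the direction of $L_1$,
so these two classes are orthogonal in the cusp.
By the cyclic symmetry, the three cusps have the same shape.
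Flattening them symmetrically, we obtain a metric on $Y$ as above.
Let $g_0$ be the resulting metric on $M$.

Let $\gamma$ be the fiber class of a lifted block.
Then $\Min(\gamma)$ contains this block and the adjoining flat collars.
It contains nothing else.
For otherwise the parallel field of $\gamma$-axes would extend past a collar,
into an open part of the next block
which is the product of a line and a negatively curved $3$-manifold.
There it would have to be the fiber direction of that block.
But the two fiber directions are orthogonal in the collar.

The minimal set of the group $\Z^3$ of a lifted collar is therefore that collar.
These two kinds of minimal sets form an abelian local splitting structure.

(2) Choose a smooth positive convex function $f$ on $[0,1]$
which is constant near $0$ and equals $\rho-3/4$ near $\rho=1$.
Let $S$ be the annulus $[0,1]\times\R/2\pi\Z$ with the metric $d\rho^2+f(\rho)^2d\theta^2$.
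It has non-positive curvature, which is negative on some circle $\rho=\rho_0$.
It is a flat cylinder near $\rho=0$.
Near $\rho=1$ it is isometric to a neighborhood of the circle of radius $1/4$
inside a Euclidean disc of that radius.

In the flat $3$-torus, replace the $1/4$-neighborhood of each $L_i$ by $S\times S^1_2$.
This gives a smooth metric on $Y$ as above, with $a=2$ and $\ell=2\pi f(0)$.
Let $g_1$ be the resulting metric on $M$.

Consider the following columns in the $3$-torus:
$$K_1=\{|y|<3/4,\ |z-1|<3/4\},\qquad K_2=\{|x-1|<3/4,\ |z|<3/4\}.$$
The column $K_i$ is a union of circles parallel to $L_i$.
It contains the $1/4$-neighborhood of $L_i$ and misses the other two neighborhoods.
Let $K_i'\subset Y$ be the modified column, and put
$$E_i=(K_i'\times S^1_b)\cup(N\times S^1_2)_i\subset M.$$
This is a connected open set which is a Riemannian product with the circle $S^1_2$.

The point $(1,0,1/2)$ lies in $K_1'\cap K_2'$.
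Let $p\in X$ be a lift of a point of $Y\times S^1_b$ above it,
and let $\tilde E_i$ be the component of the preimage of $E_i$ which contains $p$.
The circles of $E_i$ lift to axes of a single element $\gamma_i\in\Gamma$,
so $\tilde E_i\subset\Min(\gamma_i)$.
The axes of $\gamma_1$ and $\gamma_2$ through $p$
have the directions $\partial_x$ and $\partial_y$.

No flat of $X$ contains both of these axes.
Indeed, the level $\{z=1/2\}$ is a totally geodesic surface in $Y$.
It misses the neighborhoods of $L_1$ and $L_2$,
and it meets that of $L_3$ in a copy of $S$.
The geodesic from $(1,0,1/2)$ toward $(0,1,1/2)$ lies in this surface,
and it crosses $S$ radially.
So the parallel transport of the plane spanned by $\partial_x$ and $\partial_y$
along this geodesic has negative curvature at $\rho=\rho_0$.

Now let a family as in (2) be given.
The set $\tilde E_i$ contains an open set which is locally
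the product of a line and a hyperbolic $3$-manifold.
Since $\Gamma$ has only countably many abelian subgroups,
Baire's theorem gives a member $A_i$ of the family
whose minimal set contains an open subset of it.
There the only locally parallel direction is that of the axes of $\gamma_i$.
Hence the $A_i$-flats there are axes of $\gamma_i$.
The stabilizer of a line in $\Gamma$ is cyclic,
so $A_i$ is commensurable with $\langle\gamma_i\rangle$.
By Lemma~\ref{lem2}~(2), $\Min(A_i)=\Min(\gamma_i)$.
Thus $p\in\Min(A_1)\cap\Min(A_2)$,
and the $A_1$-flat and the $A_2$-flat through $p$ are the two axes above.
\end{proof}

This proves Theorem~\ref{Thm3}.

\begin{Remark}
The group of this manifold satisfies the hypothesis of Theorem~\ref{Thm1}.
So $g_1$ does have an abelian local splitting structure.
Its pieces omit parts of the overlapping columns,
and Theorem~\ref{thm3} shows that some such omission is necessary.
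\end{Remark}

\end{document}
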